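# The Critical Horizon of the Mean-Field Limit for Strategic Servers and Stochastic Differential Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ weakly interacting players who control either critically loaded queues or diffusions. They observe the history of the whole system and minimize a time-averaged cost over a horizon $T_n\to\infty$. We determine the horizons on which the mean-field game (MFG) describes all asymptotic Nash equilibria. Up to $T_n=\theta_0\log n$, with $\theta_0$ explicit, every limit is a weak solution of the ergodic MFG. For monotone games in which the population can raise a player's cost, all equilibria converge to the MFG solution if and only if $\limsup T_n/\log n\le\theta_*$, where $1/\theta_*$ is a relative entropy rate. On longer horizons, only the last $\theta_*\log n$ units of time must be mean-field. A folk theorem holds when $T_n/\log n\to\infty$. With service rate control, the critical horizon of the queueing system is exactly half that of its heavy traffic approximation.

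**AMS Classification:** 91A16, 91A15, 60K25, 93E20, 60F17.

**Keywords:** Mean-field games, closed-loop equilibria, convergence problem, long horizons, heavy traffic, strategic servers, folk theorem.

## 1 Introduction

Mean-field games, introduced by Lasry and Lions [15] and by Huang, Malhamé and Caines [12], replace a large game by the problem of one player who cannot influence the population. Bayraktar, Budhiraja and Cohen [3] brought this approach to queues with strategic servers. They let the number of servers grow while each queue enters heavy traffic, and they turned the optimal feedback of a limiting MFG into an asymptotic Nash equilibrium on a fixed time interval. Service systems, however, run for a long time. This gives the servers time to detect one another's deviations and to react to them.

We add a third limit to the two in [3], by letting the horizon $T_n$ grow with $n$. We ask for which horizons *every* closed-loop asymptotic Nash equilibrium is described by the MFG. We treat both the queueing game and the classical game with controlled diffusions.

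For diffusions, the two extreme cases are known. On a fixed horizon, Lacker [13] proved that all limits of approximate closed-loop equilibria are weak MFG solutions. See [14, 9] for extensions and [5, 7] for rates under monotonicity. When the horizon is sent to infinity first, Cardaliaguet and Rainer [6] showed that many other limits appear, even if the MFG has a unique solution. Recent long-time results concern linear-quadratic Nash systems [18] or open-loop equilibria [8], and [18] names the example of [6] as an obstacle to the joint limit. These works do not locate the transition between [13] and [6]. Related questions for repeated games are studied in [11, 16, 20]. A factor $\log n$ appears in the sufficient condition for the folk theorem of Sugaya and Wolitzky [20].

Our proofs rest on one observation. A deviation changes the law of the system by a likelihood ratio, and the ratios of different players are orthogonal martingales. Their average therefore stays close to one until the individual ratios reach size $n$. Before that time the population cannot respond to a typical deviator. Afterwards it can, since a test at level $n$ rarely accuses an innocent player. The idea of averaging Girsanov densities over deviators is Lacker's [13], and we truncate these densities at the exact level. From [3] we take the joint limit and the use of the limiting Hamilton–Jacobi–Bellman (HJB) feedback in the prelimit game. Here that feedback serves as the deviation against which an arbitrary equilibrium is tested.

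For the converse, a suspected player is told to use the action farthest from the MFG feedback, which makes the likelihood ratio grow at the largest possible rate. This construction builds on Radner's review strategies [17] and on Abreu's punishments in which the offender takes part [1].

To summarize, we

- extend the convergence theorem to horizons up to $\theta_0\log n$, with the best constant valid for all costs and without monotonicity (Theorem 4.1);
- find the exact critical horizon $\theta_*\log n$ of a monotone game (Theorems 4.2 and 5.1, Corollary 5.1), and show that heavy traffic approximation changes it (Remark 5.1);
- prove a folk theorem for $T_n\gg\log n$, and show that this range is optimal (Theorem 5.2);
- show, for diffusions with separable costs, that the critical horizon is the same when the total regret must vanish (Theorem 6.1).

Assumption 3.1 is a regularity condition and is used throughout. Assumption 3.2 is Lasry–Lions monotonicity. Assumption 5.1 says that some stationary behavior of the population is worse for a player than the MFG solution. As in [3, 13], the control set is compact, and the constants depend on it. The convergence theorems apply in particular to exact equilibria. The counterexamples are approximate equilibria with memory, and we do not claim that exact equilibria fail to converge.

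Section 2 presents the games and Section 3 the MFG. Section 4 treats horizons up to the critical one, and Sections 5 and 6 treat longer ones.

### 1.1 Notation

For a compact metric space $E$, let $\mathcal P(E)$ be its set of probability measures. We write $\langle g,\eta\rangle=\int g\,d\eta$. The norm $\|\eta\|_*$ is the supremum of $|\langle g,\eta\rangle|$ over $1$-Lipschitz functions $g$ with $|g|\le1$. On $\mathcal P(E)$ it is equivalent to the Wasserstein distance of order 1. Positive constants $c,C$ do not depend on $n$ or on the strategies. We write $T$ for $T_n$, and always assume $T_n\to\infty$.

A random quantity is $o_*(T)$ if the supremum of its absolute value over its time arguments has expectation $o(T)$, uniformly over players, strategies and initial states. Such estimates may be used at arbitrary random times. By Doob's inequality, a martingale with bracket at most $CT$ is $o_*(T)$.

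## 2 The $n$-player control problem

### 2.1 Diffusion scaling

Fix $\sigma>0$ and a compact convex set $U\subset\mathbb R^q$ with more than one point. Player $i$ has a state $X^i\in E$, a control $\alpha^i\in U$ and a signal $S^i\in\mathbb R^q$. The initial states are deterministic and arbitrary. We consider two models.

**Model Q (queues).** Let $E=[0,L]$ and $q=2$. Let $h=h_n\to0$ at an arbitrary rate, with $L/h$ an integer. Queue $i$ has length $Q^i\in\{0,\dots,L/h-1\}$, and $X^i=h(Q^i+\frac12)$. Admitted arrivals $N^{i,1}$ and departures $N^{i,2}$ have intensities
$$I^{i,k}_t\big(\sigma^2h^{-2}+\alpha^{i,k}_th^{-1}\big),\qquad k=1,2 .$$
Here $I^{i,1}_t$ indicates that the buffer is not full just before $t$, and $I^{i,2}_t$ that it is not empty. No two of these counting processes jump together. This is the scaling of [3] with $e_n=h^{-2}$. Put $I^i=\mathrm{diag}(I^{i,1},I^{i,2})$ and
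$$S^{i,k}_t=hN^{i,k}_t-\sigma^2h^{-1}\int_0^tI^{i,k}_r\,dr.$$

**Model D (diffusions).** Let $E=\mathbb T^d$ with $q=d$, or $E=[0,L]$ with $q=1$. Let $S^i_t=\int_0^t\alpha^i_r\,dr+\sigma W^i_t$, with independent Brownian motions $W^i$. The state is $X^i_0+S^i$, taken modulo $\mathbb Z^d$ or reflected at $0$ and $L$. Put $I^i=\mathrm{Id}$.

In both models the processes $M^i=S^i-\int_0^\cdot I^i\alpha^i\,dr$ are martingales. They have bounded jumps, their brackets grow at a bounded rate, and $[M^i,M^j]=0$ for $i\ne j$.

### 2.2 The control problem

We work on the canonical space of $(S^1,\dots,S^n)$, with its filtration $\{\mathcal F_t\}$ augmented under the law with zero controls. A *strategy* is a $U$-valued predictable process. By Girsanov's theorem, each profile $\alpha=(\alpha^1,\dots,\alpha^n)$ determines a law $\mathbb P^\alpha$, and these laws are equivalent on $\mathcal F_T$. A player *uses the feedback* $a:E\to U$ if $\alpha^i_t=a(X^i_{t-})$. We omit left limits inside integrals.

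With $\nu_t=\frac1n\sum_j\delta_{X^j_t}$, the cost of player $i$ is
$$J^{n,i}(\alpha)=\frac1T\,\mathbb E^\alpha\int_0^T\big[\ell(X^i_t,\alpha^i_t)+F(X^i_t,\nu_t)\big]dt .$$

**Definition 2.1.** A sequence of profiles $\alpha^n$ is an *asymptotic Nash equilibrium* if
$$\epsilon_n:=\max_i\Big[J^{n,i}(\alpha^n)-\inf_\beta J^{n,i}(\beta,\alpha^{n,-i})\Big]\to0,$$
where the infimum is over all strategies of player $i$.

### 2.3 Generators and likelihood ratios

Let $\mathcal D$ be the space of $\phi\in C^2(E)$, with $\phi'(0)=\phi'(L)=0$ when $E=[0,L]$. Define $\mathcal A^u\phi=\mathcal A^0\phi+u\cdot\nabla\phi$ as follows. In Model Q, $\mathcal A^0\phi=\sigma^2\phi''$ and $\nabla\phi=(\phi',-\phi')$. In Model D, $\mathcal A^0\phi=\frac12\sigma^2\Delta\phi$ and $\nabla$ is the gradient.

**Lemma 2.1.** *The following hold under every profile $\alpha$.*

*(a) For $\phi\in\mathcal D$,*
$$\phi(X^i_t)=\phi(X^i_0)+\int_0^t\mathcal A_n^{\alpha^i_r}\phi(X^i_r)\,dr+M^{i,\phi}_t .$$
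*Here $\mathcal A^u_n\phi-\mathcal A^u\phi\to0$ uniformly in the state and in $u$, and $M^{i,\phi}$ is an integral against $M^i$ with uniformly bounded integrand.*

*(b) $\int_0^T1_{\{I^i_r\neq\mathrm{Id}\}}dr=o_*(T)$.*

*(c) Let $\beta,\beta'$ be strategies. Let $Z$ be the density process of the law under which player $i$ uses $\beta$ on $(s,T]$, relative to the law under which $\beta'$ is used there, all other controls being the same. Under the latter law, $Z$ is the stochastic exponential of an integral against $M^i$ with bounded integrand. For large $n$, $Z_t\le2Z_{t-}$. Under $\mathbb P^\alpha$,*
$$\log Z_t=\frac1{2\sigma^2}\int_s^t\big(|\alpha^i_r-\beta'_r|^2-|\alpha^i_r-\beta_r|^2\big)dr+o_*(T).\tag{2.1}$$

**Proof.** In Model D, use the formulas of Itô and Girsanov. Now consider Model Q.

(a) The even extension of $\phi$ across $0$ and $L$ is $C^2$. A blocked jump would take $X^i$ to its mirror image, where $\phi$ has the same value. Hence at every state the generator is
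$$(\sigma^2h^{-2}+u_1h^{-1})\big(\phi(x+h)-\phi(x)\big)+(\sigma^2h^{-2}+u_2h^{-1})\big(\phi(x-h)-\phi(x)\big),$$
and Taylor's formula applies.

(b) The generator of the queue, applied to $x(L-x)$, is at least $-C$ everywhere and at least $c/h$ at the two extreme states. By Dynkin's formula, the expected time spent at those states is at most $Ch(1+T)$.

(c) Girsanov's theorem for point processes gives the exponential form, and
$$\log Z_t=\sum_{k=1}^2\left[\int_s^t\log\frac{\sigma^2+h\beta^k_r}{\sigma^2+h\beta'^k_r}\,dN^{i,k}_r-\frac1h\int_s^tI^{i,k}_r(\beta^k_r-\beta'^k_r)\,dr\right].$$
The logarithm equals $h(\beta^k-\beta'^k)/\sigma^2-h^2\big((\beta^k)^2-(\beta'^k)^2\big)/(2\sigma^4)+O(h^3)$. After compensating $N^{i,k}$, the $k$th term is a martingale with bracket at most $CT$, plus the integral of
$$I^{i,k}\,\frac{(\alpha^{i,k}-\beta'^k)^2-(\alpha^{i,k}-\beta^k)^2}{2\sigma^2}+O(h).$$
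Part (b) removes the indicators. $\square$

## 3 The ergodic MFG

**Assumption 3.1.** The function $\ell$ is $C^2$ on $E\times\mathbb R^q$, with $D^2_{uu}\ell\ge2c_0\,\mathrm{Id}$ on $E\times U$ for some $c_0>0$. The function $F$ is Lipschitz on $E\times\mathcal P(E)$.

This assumption is in force from now on.

### 3.1 Description of the MFG

For a Borel map $(t,x)\mapsto b_t(x)\in U$, consider the Fokker–Planck equation for probability measures
$$\langle\phi,\mu_t-\mu_s\rangle=\int_s^t\langle\mathcal A^{b_r}\phi,\mu_r\rangle\,dr,\qquad\phi\in\mathcal D.\tag{3.1}$$
We recall some classical facts. The case of the interval reduces to that of the circle by reflection. Solutions of (3.1) are the time marginals of the diffusion with generator $\mathcal A^{b_t}$, so they are determined by their initial value [10]. The transition densities obey two-sided Gaussian bounds that are uniform in $b$ [2]. By Doeblin's argument, two solutions on $[s,t]$ with the same drift therefore satisfy
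$$\|\mu_t-\mu'_t\|_{TV}\le Ce^{-c(t-s)}.\tag{3.2}$$
Solutions started from the uniform law at time $s$ have densities bounded by $C$. For two such solutions with drifts $b,b'$, Girsanov's theorem and Pinsker's inequality give
$$\|\mu_t-\mu'_t\|_{TV}^2\le C\int_s^t\!\!\int_E|b_r(x)-b'_r(x)|^2dx\,dr.\tag{3.3}$$

We also use the standard theory of ergodic control [4]. A Lipschitz feedback $a$ has a unique invariant law $m_a$, with a positive density. For Lipschitz $g$, the Poisson equation $\mathcal A^a\psi+g=\langle g,m_a\rangle$ has a solution in $\mathcal D$. For $m\in\mathcal P(E)$, there is a unique number $\rho(m)$ for which the HJB equation
$$\min_{u\in U}\{\mathcal A^uw_m(x)+\ell(x,u)\}+F(x,m)=\rho(m)$$
has a solution $w_m\in\mathcal D$. This solution is unique up to constants. Once normalized, it is bounded in $C^{2,1/2}$ uniformly in $m$.

By strong convexity, the minimizer $a_m(x)$ is unique and Lipschitz. The function $R_m(x,u)=\mathcal A^uw_m(x)+\ell(x,u)+F(x,m)-\rho(m)$ satisfies
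$$c_0|u-a_m(x)|^2\le R_m(x,u)\le C|u-a_m(x)|.\tag{3.4}$$

**Definition 3.1.** A *solution of the MFG* is a measure $m$ with $m=m_{a_m}$.

Without monotonicity one must allow random flows. The next definition is a stationary version of the weak equilibria of [13]. Let $\mu=(\mu_t)_{t\in\mathbb R}$ be a stationary continuous $\mathcal P(E)$-valued process. A *policy* is a Borel map $\pi:E\times C((-\infty,0];\mathcal P(E))\to U$. It generates the drift $b_t(x)=\pi(x,(\mu_{t+r})_{r\le0})$. By (3.2), equation (3.1) with this drift has, path by path, a unique solution $\mu^\pi$ on $\mathbb R$. Put
$$\mathcal J_\mu(\pi)=\mathbb E\langle\ell(\cdot,b_0)+F(\cdot,\mu_0),\mu^\pi_0\rangle .$$

**Definition 3.2.** The process $\mu$ is a *weak solution of the MFG* if some policy $\pi$ minimizes $\mathcal J_\mu$ and satisfies $\mu^\pi=\mu$.

### 3.2 Solving the MFG

**Assumption 3.2.** For all $m,m'\in\mathcal P(E)$, $\ \langle F(\cdot,m)-F(\cdot,m'),m-m'\rangle\ge0$.

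**Proposition 3.1.** *The MFG has a solution. Under Assumption 3.2 the solution is unique.*

**Proof.** The argument is that of [15]. The uniform bound on $w_m$ and its uniqueness make $m\mapsto a_m$ continuous in the supremum norm. By (3.2) and (3.3), $m\mapsto m_{a_m}$ is continuous, and Schauder's theorem gives a fixed point. Two solutions $m,m'$ satisfy
$$\langle R_m(\cdot,a_{m'}),m'\rangle+\langle R_{m'}(\cdot,a_m),m\rangle=-\langle F(\cdot,m)-F(\cdot,m'),m-m'\rangle\le0 .$$
By (3.4), $a_m=a_{m'}$, and hence $m=m'$. $\square$

Under Assumption 3.2 we denote the solution by $m^*$, and put $a^*=a_{m^*}$, $R=R_{m^*}$ and $\rho^*=\rho(m^*)$. The critical constants are
$$\theta_0=\frac{2\sigma^2}{(\operatorname{diam}U)^2},\qquad\theta_*=\frac1{\langle k,m^*\rangle},\quad\text{where}\quad k(x)=\max_{u\in U}\frac{|u-a^*(x)|^2}{2\sigma^2}.\tag{3.5}$$
The function $k$ is Lipschitz, and $\theta_0\le\theta_*\le4\theta_0$.

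### 3.3 Estimates on long time intervals

Let $a$ be a Lipschitz feedback, $g$ a Lipschitz function and $m\in\mathcal P(E)$. Apply Lemma 2.1(a) to the solutions of the Poisson and HJB equations. Under every profile we obtain
$$\Big|\int_s^t\big(g(X^i_r)-\langle g,m_a\rangle\big)dr\Big|\le C\int_s^t|\alpha^i_r-a(X^i_r)|\,dr+o_*(T),\tag{3.6}$$
$$\int_s^t\big[\ell(X^i_r,\alpha^i_r)+F(X^i_r,m)\big]dr=\rho(m)(t-s)+\int_s^tR_m(X^i_r,\alpha^i_r)\,dr+o_*(T).\tag{3.7}$$

The next lemma is deterministic. For a càdlàg path $\eta$ of finite nonnegative measures on $[0,H]$ and a drift $b$, let
$$e_\phi(\eta,b)=\sup_{t\le H}\Big|\langle\phi,\eta_t-\eta_0\rangle-\int_0^t\langle\mathcal A^{b_r}\phi,\eta_r\rangle\,dr\Big|.$$

**Lemma 3.1.** *Given $\varepsilon,\lambda>0$, there are $H,K<\infty$ and a finite set $\Phi\subset\mathcal D$ with the following property. If $b$ is $\lambda$-Lipschitz in $x$ and $\mu$ solves (3.1) on $[0,H]$, then for every path $\eta$,*
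$$\min\{\|\eta_H-\mu_H\|_*,2\}\le\varepsilon+K\Big(|\eta_0(E)-1|+\max_{\phi\in\Phi}e_\phi(\eta,b)\Big).$$

**Proof.** Choose $H$ so that the right side of (3.2) is at most $\varepsilon/2$ when $t-s=H$. Let $\phi_1=1,\phi_2,\dots$ be dense in $\mathcal D$. Suppose that for each integer $K$ the inequality fails with $\Phi=\{\phi_1,\dots,\phi_K\}$, for some $(\eta^K,\mu^K,b^K)$.

Then $\eta^K_0(E)\to1$, and $e_{\phi_j}(\eta^K,b^K)\to0$ for each $j$. So the masses tend to one uniformly, and each $\langle\phi_j,\eta^K\rangle$ is uniformly Lipschitz up to a vanishing error. Along a subsequence, $\eta^K$ and $\mu^K$ converge uniformly to continuous probability-valued paths $\eta$ and $\mu$.

By the Arzelà–Ascoli theorem, we may also assume that $\int_0^tb^K_r(x)\,dr\to\int_0^tb_r(x)\,dr$ uniformly in $(t,x)$. The limit $b$ is $\lambda$-Lipschitz in $x$, and it is $U$-valued because $U$ is convex. Approximating $\eta$ and $\mu$ by step functions of time, we see that both solve (3.1) with drift $b$. But $\|\eta_H-\mu_H\|_*\ge\varepsilon$, which contradicts (3.2). $\square$

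**Lemma 3.2.** *For a Lipschitz feedback $a$ and $\varepsilon>0$, under every profile,*
$$\int_s^t\|\nu_r-m_a\|_*\,dr\le\varepsilon T+\frac{C_\varepsilon}n\sum_j\int_s^t|\alpha^j_r-a(X^j_r)|\,dr+o_*(T).$$

**Proof.** Apply Lemma 3.1 on $[r-H,r]$ with $\eta=\nu$, $b=a$ and $\mu\equiv m_a$. By Lemma 2.1(a), $e_\phi$ is bounded by the sum of three terms:

- $\frac Cn\sum_j\int_{r-H}^r|\alpha^j-a(X^j)|$;
- a deterministic $o(1)$;
- the oscillation of $\frac1n\sum_jM^{j,\phi}$ on $[r-H,r]$.

By orthogonality, the last term has expectation $O(n^{-1/2})$. Integrate over $r\in[s+H,t]$, and bound the integrand by $2$ on $[s,s+H]$. $\square$

In particular, let $s\le t$ be random times. If the average of $|\alpha^j-a(X^j)|$ over the players has expected integral $o(T)$ on $[s,t]$, then we may replace $\nu$ by $m_a$ in the cost on that interval. Together with (3.7), this shows that the profile in which all players use $a^*$ is an asymptotic Nash equilibrium for every sequence $T_n\to\infty$. This is the long-horizon form of the main result of [3].

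## 4 Asymptotic Nash equilibria up to the critical horizon

Let $\Theta_n$ be uniform on $[0,T]$ and independent of the game. Extend the states and controls to $\mathbb R$ by constants outside $[0,T]$.

**Theorem 4.1.** *Suppose that $\limsup T_n/\log n\le\theta_0$. Under any asymptotic Nash equilibrium, the processes $(\nu_{\Theta_n+t})_{t\in\mathbb R}$ are tight, and every limit point $\mu$ is a weak solution of the MFG. Along the corresponding subsequence, $\frac1n\sum_iJ^{n,i}(\alpha^n)\to\min_\pi\mathcal J_\mu(\pi)$.*

**Theorem 4.2.** *Suppose that Assumption 3.2 holds, and let $s_n=(T_n-\theta_*\log n)^+$. Every asymptotic Nash equilibrium satisfies*
$$\frac1T\,\mathbb E\int_{s_n}^T\Big[\|\nu_t-m^*\|_*+\frac1n\sum_i|\alpha^{n,i}_t-a^*(X^i_t)|\Big]dt\to0.\tag{4.1}$$
*If $\limsup T_n/\log n\le\theta_*$, then (4.1) holds with $0$ in place of $s_n$, and $\frac1n\sum_i|J^{n,i}(\alpha^n)-\rho^*|\to0$.*

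Both theorems follow from Proposition 4.1 below. They are proved in Sections 4.2 and 4.3.

### 4.1 Averaging over the deviating player

Let $\alpha=\alpha^n$ be an asymptotic Nash equilibrium, with law $\mathbb P$, and let $s\in[0,T]$ depend on $n$. Let $b_t(x)$ be a predictable random drift that is $\lambda$-Lipschitz in $x$, with $\lambda$ independent of $n$. Let $\mu^b$ solve (3.1) on $[s,T]$, path by path, from a deterministic initial law.

Denote by $\mathbb P^i$ the law under which player $i$ switches to $b_t(X^i_{t-})$ on $(s,T]$. Let $Z^i$ be its density process relative to $\mathbb P$.

**Proposition 4.1.** *Suppose that, for some $\zeta\in(0,1)$,*
$$\varpi_n:=\max_i\mathbb P^i\Big(\sup_{t\le T}Z^i_t\ge n^{1-\zeta}\Big)\to0.\tag{4.2}$$
*Then*
$$\frac1n\sum_i\mathbb E\int_s^T\big[\ell(X^i_t,\alpha^i_t)+F(X^i_t,\nu_t)\big]dt\le\mathbb E\int_s^T\langle\ell(\cdot,b_t)+F(\cdot,\nu_t),\mu^b_t\rangle\,dt+o(T).\tag{4.3}$$

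The right side is the cost of a player who has no influence on $\nu$.

**Proof.** Put $\eta_t=\frac1n\sum_iZ^i_t\delta_{X^i_t}$. The deviations do not change the costs on $[0,s]$. Averaging the Nash inequalities therefore gives (4.3) with $\eta_t$ in place of $\mu^b_t$. The functions integrated there are uniformly bounded and Lipschitz in $x$. So it suffices to prove
$$\mathbb E\int_s^T\|\eta_t-\mu^b_t\|_*\,dt=o(T).\tag{4.4}$$

Fix $\varepsilon>0$, and take $H$ and $\Phi$ from Lemma 3.1. For $\phi\in\mathcal D$ define
$$\Gamma^i_t=Z^i_t\phi(X^i_t)-\int_s^tZ^i_r\,\mathcal A_n^{b_r}\phi(X^i_r)\,dr .$$
Apply Lemma 2.1(a) under $\mathbb P^i$ and integrate by parts. This shows that $\Gamma^i$ is a $\mathbb P$-martingale on $[s,T]$. By the product rule, it is a stochastic integral against $M^i$. The martingales $\Gamma^1,\dots,\Gamma^n$ are therefore orthogonal.

Let $\tau_i$ be the first time at which $Z^i\ge n^{1-\zeta}$. Then $Z^i_{r\wedge\tau_i}\le2n^{1-\zeta}$. Since this variable has mean one,
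$$\mathbb E(Z^i_{r\wedge\tau_i})^2\le2n^{1-\zeta}.$$
Take $[t-H,t]\subset[s,T]$. The increment of $\Gamma^i_{\cdot\wedge\tau_i}$ over this interval has second moment at most $Cn^{1-\zeta}$, with $C$ depending on $H$ and $\phi$. It differs from the increment of $\Gamma^i$ by at most a constant times
$$(Z^i_t+Z^i_{\tau_i})1_{\{\tau_i\le t\}}+Z^i_{t-H}1_{\{\tau_i\le t-H\}}+\int_{t-H}^tZ^i_r1_{\{\tau_i\le r\}}\,dr .$$
By optional sampling, this expression has expectation at most $(3+H)\varpi_n$. Orthogonality now gives
$$\mathbb E\Big|\frac1n\sum_i(\Gamma^i_t-\Gamma^i_{t-H})\Big|\le C(n^{-\zeta/2}+\varpi_n).\tag{4.5}$$
For $\phi=1$ there is no integral term. The same argument on $[s,t]$ then gives $\mathbb E|\eta_t(E)-1|\le C(n^{-\zeta/2}+\varpi_n)$.

Combine (4.5) with Doob's weak maximal inequality, and use $\mathbb E\eta_r(E)=1$ to replace $\mathcal A_n$ by $\mathcal A$. We find that $e_\phi(\eta,b)$, computed on $[t-H,t]$, tends to zero in probability, uniformly in $t$. Also,
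$$\|\eta_t-\mu^b_t\|_*\le\min\{\|\eta_t-\mu_t^b\|_*,2\}+|\eta_t(E)-1|.$$
Lemma 3.1 thus yields $\mathbb E\|\eta_t-\mu^b_t\|_*\le\varepsilon+o(1)$, uniformly for $t\ge s+H$. Since $\varepsilon$ is arbitrary, (4.4) follows. $\square$

### 4.2 Limits without monotonicity

**Proof of Theorem 4.1.**

**Tightness.** By Lemma 2.1(a), $\langle\phi,\nu\rangle$ is a uniformly Lipschitz process plus a martingale whose bracket grows at rate $O(1/n)$. The shifted processes are therefore tight, with continuous limits. The random measures
$$\Pi^n(dt,dx,du)=\frac1n\sum_i\delta_{(X^i_{\Theta_n+t},\,\alpha^i_{\Theta_n+t})}(dx,du)\,dt$$
are also tight, in the vague topology. Let $(\mu,\Pi)$ be a joint limit. It is stationary because $T\to\infty$. We can write $\Pi=\Pi_t(dx,du)\,dt$, where $\Pi_t$ has first marginal $\mu_t$, and
$$\langle\phi,\mu_t-\mu_s\rangle=\int_s^t\!\!\int\mathcal A^u\phi(x)\,\Pi_r(dx,du)\,dr.\tag{4.6}$$
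The average cost converges to
$$\bar J=\mathbb E\int_0^1\!\!\int[\ell(x,u)+F(x,\mu_t)]\,\Pi_t(dx,du)\,dt.$$

**Consistency.** Consider the probability measure $\mathbb P(d\omega)\Pi_t(dx,du)\,dt$, with $t\in[0,1]$. Under it, let $\pi$ be the conditional mean of $u$ given $(x,(\mu_{t+r})_{r\le0})$. This is a policy. Let $b$ be the drift it generates. By stationarity, for almost every $t$,
$$\mathbb E\Big[\int u\cdot\nabla\phi\,d\Pi_t\ \Big|\ (\mu_r)_{r\le t}\Big]=\langle b_t\cdot\nabla\phi,\mu_t\rangle .$$
Taking left derivatives in (4.6) shows that the integral on the left is already a function of $(\mu_r)_{r\le t}$. Hence $\mu$ solves (3.1) with drift $b$, that is, $\mu^\pi=\mu$. Jensen's inequality gives $\mathcal J_\mu(\pi)\le\bar J$.

**Optimality.** It remains to show that $\bar J\le\mathcal J_\mu(\pi')$ for every policy $\pi'$. First let $\pi'$ be a Lipschitz function of $x$ and of finitely many values $\mu_{-r_1},\dots,\mu_{-r_j}$, with $r_1,\dots,r_j>0$. Fix $\delta\in(0,1)$, and put
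$$s=\delta T,\qquad b_t(x)=\pi'(x,\nu_{t-r_1},\dots,\nu_{t-r_j}).$$
By (2.1), under $\mathbb P^i$,
$$\sup_t\log Z^i_t\le(1-\delta)T/\theta_0+o_*(T).$$
Since $T\le(\theta_0+o(1))\log n$, condition (4.2) holds with $\zeta=\delta/2$. So (4.3) applies.

For $t\ge s+H$, estimate (3.2) shows that $\mu^b_t$ is within $Ce^{-cH}$ of the solution started from the uniform law at time $t-H$. By (3.3), that solution depends continuously, in the uniform topology, on a bounded stretch of the path of $\nu$. Divide (4.3) by $T$ and let $n\to\infty$. This gives
$$\bar J\le\mathcal J_\mu(\pi')+C(\delta+e^{-cH}).$$
Now let $\delta\to0$ and $H\to\infty$.

Since $U$ is convex, policies of this form are dense among all policies in $L^1(dx\otimes\mathrm{Law}((\mu_r)_{r\le0}))$. The functional $\mathcal J_\mu$ is continuous in this norm, by (3.2), (3.3), stationarity and the bound on the densities. Hence $\mathcal J_\mu(\pi)\le\bar J\le\inf_{\pi'}\mathcal J_\mu(\pi')$. $\square$

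### 4.3 Deviation to the MFG feedback

**Proof of Theorem 4.2.** Along subsequences on which $T/\log n\to\infty$, (4.1) is trivial. We may therefore assume $T=O(\log n)$.

Fix $\theta<\theta_*$. Put $s=(T-\theta\log n)^+$, $b=a^*$ and $\mu^b\equiv m^*$. Under $\mathbb P^i$, player $i$ uses $a^*$ after time $s$. By (2.1), (3.5) and (3.6), for $t\ge s$,
$$\log Z^i_t\le\int_s^tk(X^i_r)\,dr+o_*(T)\le\frac{\theta}{\theta_*}\log n+o_*(T).$$
So (4.2) holds for any positive $\zeta<1-\theta/\theta_*$.

Rewrite the left side of (4.3) using (3.7) with $m=m^*$. On the right side, use $\rho^*=\langle\ell(\cdot,a^*)+F(\cdot,m^*),m^*\rangle$. We obtain
$$\frac1n\sum_i\mathbb E\int_s^TR(X^i_t,\alpha^i_t)\,dt+\mathbb E\int_s^T\langle F(\cdot,\nu_t)-F(\cdot,m^*),\nu_t-m^*\rangle\,dt\le o(T).$$
The second term is nonnegative by Assumption 3.2. Thus (3.4), the Cauchy–Schwarz inequality and Lemma 3.2 give (4.1) with $s$ in place of $s_n$. Since $s-s_n\le(1-\theta/\theta_*)T$, letting $\theta\uparrow\theta_*$ proves (4.1).

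If $\limsup T/\log n\le\theta_*$, then $s_n=o(T)$. The statement about the costs then follows from (3.4) and (3.7). $\square$

## 5 Asymptotic Nash equilibria beyond the critical horizon

Assumption 3.2 is in force in this section. When all players use a Lipschitz feedback $a$, their long-run cost is
$$\gamma(a)=\langle\ell(\cdot,a)+F(\cdot,m_a),m_a\rangle\ge\rho(m_a).$$

**Assumption 5.1.** There is a Lipschitz feedback $p$ with $\Delta:=\rho(m_p)-\rho^*>0$.

**Theorem 5.1.** *Suppose that Assumption 5.1 holds. Let $\theta>\theta_*$ and $z\in(0,1]$, and suppose that $zT_n\ge\theta\log n$ for large $n$. For every Lipschitz feedback $a$, there are $\varepsilon>0$ and an asymptotic Nash equilibrium with the following properties.*

1. *All players use $a$ on $((1-z)T,(1-z+\varepsilon)T]$.*
2. *In expected time average, $\nu$ converges to $m_a$ on this interval and to $m^*$ outside it.*
3. *The costs satisfy $\max_i|J^{n,i}(\alpha^n)-\rho^*-\varepsilon(\gamma(a)-\rho^*)|\to0$.*

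Thus the length $\theta_*\log n$ in Theorem 4.2 cannot be increased.

**Corollary 5.1.** *Under Assumptions 3.1, 3.2 and 5.1, the following are equivalent.*

1. *$\limsup T_n/\log n\le\theta_*$.*
2. *Every asymptotic Nash equilibrium satisfies $\frac1T\mathbb E\int_0^T\|\nu_t-m^*\|_*\,dt\to0$.*
3. *Every asymptotic Nash equilibrium satisfies $\frac1n\sum_iJ^{n,i}(\alpha^n)\to\rho^*$.*

**Proof.** By Theorem 4.2, statement 1 implies the other two. If statement 1 fails, apply Theorem 5.1 along a subsequence, with $z=1$ and $a=p$. For the remaining $n$, let all players use $a^*$. Since $m_p\ne m^*$ and $\gamma(p)>\rho^*$, statements 2 and 3 fail. $\square$

**Theorem 5.2.** *Suppose that $T_n/\log n\to\infty$. Let $a,p$ be Lipschitz feedbacks with $\gamma(a)\le\rho(m_p)$. There is an asymptotic Nash equilibrium in which, with probability tending to one, all players use $a$ throughout $[0,T]$. Its costs converge to $\gamma(a)$.*

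If $\liminf T_n/\log n<\infty$, then by (4.1) and (3.6) this conclusion is false for every $a\ne a^*$.

**Remark 5.1.** In Model Q, let the servers control only their service rates, so that $U=\{0\}\times[v_0,v_1]$. The heavy traffic approximation is Model D on $[0,L]$, with volatility $\sqrt2\sigma$ and control set $[-v_1,-v_0]$. The two games have the same MFG. By (3.5), however, $\theta_*^{\rm D}=2\theta_*^{\rm Q}$.

Suppose that Assumption 5.1 holds and that $T_n/\log n$ converges to a point of $(\theta_*^{\rm Q},2\theta_*^{\rm Q}]$. Then all equilibria of the diffusion game converge to the MFG solution, while some equilibria of the queueing game do not. The reason is that the servers observe arrivals and departures separately.

For an example, take the coupling $F(x,m)=(c+\psi(x))\langle\psi,m\rangle$ from [3], with $\psi$ Lipschitz and strictly increasing and $c+\psi>0$. It is monotone. Let $p\equiv(0,v_0)$ be the slowest service. Unless $a^*\equiv p$, the density $dm_p/dm^*$ is nondecreasing and nonconstant. Then $\langle\psi,m_p\rangle>\langle\psi,m^*\rangle$, and Assumption 5.1 holds.

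**Remark 5.2.** The constant $\theta_0$ in Theorem 4.1 is optimal whenever the invariant law depends on the feedback. Let $u_0$ be an endpoint of a diameter of $U$, and choose $p$ with $m_p\ne m_{u_0}$. Take $\ell=|u-u_0|^2$ and $F=\langle\psi,m\rangle$, with $\psi$ Lipschitz and $\langle\psi,m_p-m_{u_0}\rangle>0$. Then $a^*\equiv u_0$ and $\theta_*=\theta_0$. Theorem 5.1 with $a=p$ gives a limit that equals $m_p$ with probability $\varepsilon$. This is not a weak solution, since every optimal policy equals $u_0$ almost everywhere.

### 5.1 Review, probation and punishment

For a Lipschitz feedback $a$, define the observable score
$$Y^i(s,t)=\int_s^t\big[\ell(X^i_r,a(X^i_r))+F(X^i_r,m_a)-\gamma(a)\big]dr+\int_s^tD_u\ell(X^i_r,a(X^i_r))\cdot\big(dS^i_r-I^i_ra(X^i_r)\,dr\big).$$

**Lemma 5.1.** *(a) There is a constant $C_1$ such that, under every profile, $Y^i(s,t)\ge-C_1(t-s)-o_*(T)$ and*
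$$\int_s^t\big[\ell(X^i_r,\alpha^i_r)+F(X^i_r,m_a)\big]dr\ge\gamma(a)(t-s)+Y^i(s,t)-o_*(T).$$

*(b) There is a sequence $\delta^0_n\to0$ with the following property. If player $i$ uses $a$ from time $s$ up to a stopping time $\tau\le T$, then for $\delta^0_n\le\delta\le1$,*
$$\mathbb P\Big(\sup_{s\le t\le\tau}|Y^i(s,t)|\ge\delta T\Big)\le2e^{-c\delta^2T}.$$

**Proof.** We have $dS^i-I^ia\,dr=I^i(\alpha^i-a)\,dr+dM^i$. Part (a) follows from this identity, the convexity of $\ell$ and Lemma 2.1(b).

In (b), apply Lemma 2.1(a) to the Poisson equation for the first integrand of $Y^i$. Up to time $\tau$, the score is then a martingale with bounded jumps and bracket at most $CT$, plus a term with a deterministic bound $\delta^0_nT/2=o(T)$. A martingale starting at zero, with bracket at most $v$ and jumps at most $j$, satisfies Bernstein's inequality [21]:
$$\mathbb P(\sup|M|\ge x)\le2\exp\big(-x^2/(2v+2jx)\big).$$
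Take $x=\delta T/2$. $\square$

We now construct the profile of Theorem 5.1. Choose $z',z''$ with $z\theta_*/\theta<z''<z'<z$. For $\varepsilon\le(z-z')/2$, to be fixed later, put
$$t_0=(1-z)T,\qquad t_1=t_0+\varepsilon T,\qquad t_2=t_1+z'T .$$
Then $T-t_2\ge(z-z')T/2$. Choose $\delta_n\ge\delta^0_n$ with $\delta_n\to0$ and $\delta_n^2T\to\infty$. Let $\bar a(x)$ be a Borel choice of a point of $U$ farthest from $a^*(x)$. All players use $a^*$ until $t_0$, and then proceed as follows.

1. **Review.** On $(t_0,t_1]$ all players use $a$. Player $i$ is put on probation on the event $B^i=\{Y^i(t_0,t_1)\le-\delta_nT\}$.

2. **Probation.** On $(t_1,t_2]$, players on probation use $\bar a$ and the others use $a^*$. Let $\Lambda^i$ be the log-likelihood ratio of Lemma 2.1(c) over this interval, with $\beta=a^*(X^i)$ and $\beta'=\bar a(X^i)$. Player $i$ is convicted on the event $G^i=B^i\cap\{\Lambda^i\ge z''T/\theta_*\}$.

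3. **Punishment.** On $(t_2,T]$, all players use $p$ on the event $G=\bigcup_jG^j$. Otherwise they use $a^*$.

### 5.2 Play without deviations

Let $j$ be a player who follows these rules, whatever the others do. By Lemma 5.1(b), $\mathbb P(B^j)\to0$ uniformly in $j$. On $B^j$, the variable $e^{\Lambda^j}$ has conditional mean one given $\mathcal F_{t_1}$. Markov's inequality gives
$$\mathbb P(G^j)\le e^{-z''T/\theta_*}\le n^{-z''\theta/(z\theta_*)},\tag{5.1}$$
and the exponent $z''\theta/(z\theta_*)$ exceeds one.

If all players comply, then $\mathbb P(G)\to0$. Lemma 3.2 and (3.6) now give the three properties listed in Theorem 5.1. In particular, each player's total cost is
$$\big((1-\varepsilon)\rho^*+\varepsilon\gamma(a)\big)T+o(T).\tag{5.2}$$

### 5.3 Deviation of one player

Let player $i$ use an arbitrary strategy $\beta$ while the others comply. All errors below are uniform in $i$ and $\beta$.

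The expected fraction of players on probation still tends to zero. By Lemma 3.2, we may therefore replace $\nu$ in the cost by $m_a$ during the review, by $m_p$ after $t_2$ on $G$, and by $m^*$ at all other times. Use Lemma 5.1(a) during the review, and use (3.4) and (3.7) elsewhere. The total realized cost of player $i$ is at least
$$\big((1-\varepsilon)\rho^*+\varepsilon\gamma(a)\big)T+Y^i(t_0,t_1)+c_0\int_{t_1}^{t_2}|\beta_t-a^*(X^i_t)|^2dt+\Delta(T-t_2)1_{G^i}-o_*(T).\tag{5.3}$$
By the definition of $B^i$ and Lemma 5.1(a),
$$Y^i(t_0,t_1)\ge-C_1\varepsilon T1_{B^i}-o_*(T).\tag{5.4}$$

We claim that there is $c_1>0$, independent of $\varepsilon$, such that on $B^i$,
$$c_0\int_{t_1}^{t_2}|\beta_t-a^*(X^i_t)|^2dt+\frac\Delta2(T-t_2)1_{G^i}\ge c_1T-o_*(T).\tag{5.5}$$
On $G^i$ this is clear. To treat $B^i\setminus G^i$, note that the function
$$u\mapsto\frac{|u-\bar a(x)|^2-|u-a^*(x)|^2}{2\sigma^2}$$
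is affine and equals $k(x)$ at $u=a^*(x)$. Apply (2.1), and then (3.6) with $g=k$ and the feedback $a^*$. This gives
$$\Lambda^i\ge\frac{z'T}{\theta_*}-C_2\int_{t_1}^{t_2}|\beta_t-a^*(X^i_t)|\,dt-o_*(T).$$
On $B^i\setminus G^i$ we have $\Lambda^i<z''T/\theta_*$. There the last integral is therefore at least $c_2T-o_*(T)$, where $c_2=(z'-z'')/(C_2\theta_*)$. The inequality $y^2\ge2c_2y-c_2^2$ now gives (5.5), with
$$c_1=\min\{c_0c_2^2,\ \Delta(z-z')/4\}.$$

Choose $\varepsilon\le c_1/C_1$. By (5.3)–(5.5), the expected total cost of the deviator is at least (5.2), up to $o(T)$. This completes the proof of Theorem 5.1. $\square$

### 5.4 Horizons much longer than $\log n$

**Proof of Theorem 5.2.** Choose $\delta_n\ge\delta^0_n$ with $\delta_n\to0$ and $\delta_n^2T/\log n\to\infty$. Let
$$\tau=T\wedge\inf\Big\{t:\min_jY^j(0,t)\le-\delta_nT\Big\}.$$
All players use $a$ until $\tau$, and $p$ afterwards. If all comply, Lemma 5.1(b) gives $\mathbb P(\tau<T)\le2ne^{-c\delta_n^2T}\to0$. The costs then converge to $\gamma(a)$.

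If player $i$ deviates, Lemma 3.2 lets us replace $\nu$ by $m_a$ before $\tau$ and by $m_p$ after $\tau$. The jumps of the score are bounded, so $Y^i(0,\tau)\ge-\delta_nT-C$. By Lemma 5.1(a) and (3.7), the deviator's total cost is at least
$$\gamma(a)\tau+\rho(m_p)(T-\tau)-o_*(T)\ge\gamma(a)T-o_*(T).\qquad\square$$

## 6 Vanishing total regret

Definition 2.1 allows a deviator to gain $o(T_n)$ in total. We now show that the failure beyond $\theta_*\log n$ persists under a much smaller tolerance, for costs of the separable form used in [6].

**Theorem 6.1.** *In Model D, suppose that $F(x,m)=F(m)$, that Assumption 5.1 holds, and that $T_n/\log n\to\theta\in(\theta_*,\infty)$. There are profiles $\alpha^n$ with $T_n\epsilon_n=O(n^{-c})$ whose costs converge to a limit larger than $\rho^*$.*

**Proof.** Here Assumption 3.2 is automatic, and $w=w_m$, $a_m$ and $R_m$ do not depend on $m$. Moreover, $\rho(m)=\rho_0+F(m)$ for a constant $\rho_0$, so $\Delta=F(m_p)-F(m^*)$. Since $p\ne a^*$, we have $\bar R:=\langle R(\cdot,p),m_p\rangle>0$.

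We use the profile of Section 5.1 with $z=1$, a slightly smaller $\theta$, and two changes.

**The review is replaced by a debt.** This follows the continuation value method of [19]. Let $y_0=\varepsilon\bar RT/2$ and
$$y^i_t=y_0-\int_0^tR(X^i_r,p(X^i_r))\,dr-\int_0^tD_uR(X^i_r,p(X^i_r))\cdot\big(dS^i_r-p(X^i_r)\,dr\big).$$
Let $\tau_i$ be the exit time of $y^i$ from $(0,2y_0)$, capped at $t_1=\varepsilon T$. Player $i$ uses $p$ until $\tau_i$ and $a^*$ on $(\tau_i,t_1]$. The probation event is now $B^i=\{y^i_{\tau_i}>0\}$.

For a complying player, the Poisson equation shows that up to time $\tau_i$, the debt is $y_0-\bar Rt+O(1)$ plus a martingale with bracket at most $CT$. Hence $\mathbb P(B^i)=O(n^{-c})$, and $\tau_i/T\to\varepsilon/2$ in probability. By (5.1), $\mathbb P(G)=O(n^{-c})$ when all players comply.

By convexity of $R$ in $u$, the process $y^i_t+\int_0^tR(X^i_r,\beta_r)\,dr$ is a submartingale for every strategy $\beta$. Under compliance it is a martingale up to $\tau_i$. Therefore
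$$\mathbb E\int_0^{\tau_i}R(X^i_t,\beta_t)\,dt\ge y_0-2y_0\,\mathbb P(B^i)\tag{6.1}$$
for every $\beta$. For a complying player, $\mathbb E\int_0^{t_2}R\,dt=y_0+O(n^{-c})$.

**The last phase is played optimally.** Let $v$ be the value function of the single-player problem with running cost $\ell$ and horizon $T$. Let $\hat a$ be its optimal feedback. After $t_2$, outside $G$, the players use $\hat a$ in place of $a^*$.

The function $v-w-\rho_0(T-t)$ solves a linear backward equation with a $U$-valued drift. By (3.2), its oscillation at time $t_2$ is at most $Ce^{-c(T-t_2)}=O(n^{-c})$. Itô's formula gives a constant $K^i_n$, independent of $\beta$, such that
$$\mathbb E\int_0^T\ell(X^i_t,\beta_t)\,dt\ge K^i_n+\mathbb E\int_0^{t_2}R(X^i_t,\beta_t)\,dt-O(n^{-c}).\tag{6.2}$$
When all players comply, equality holds up to $O(n^{-c})$.

**The interaction cost.** Until $t_2$, the control of each complying player depends only on that player's own signal. So the joint law of the other players up to $t_2$ does not depend on $\beta$. The state of player $i$ affects $F(\nu_t)$ by $O(1/n)$.

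Given $\mathcal F_{t_2}$, the expected interaction cost on $(t_2,T]$ is $g_p$ on $G$ and $g_0$ outside $G$, up to $O(T/n)$. Here $g_p$ and $g_0$ are functions of the other players' states at $t_2$. Comparing $\hat a$ with $a^*$ shows that the expected integral of $R$ under $\hat a$ is bounded. Lemma 3.2 therefore gives, uniformly in these states,
$$g_p-g_0=\Delta(T-t_2)+o(T).$$
Consequently, for large $n$, a deviation raises the total interaction cost by at least $\frac\Delta2(T-t_2)\mathbb P(G^i)-O(n^{-c})$.

**Conclusion.** Combining this bound with (6.1) and (6.2), a deviation raises the total cost by at least
$$\mathbb E\Big[1_{B^i}\Big(\int_{t_1}^{t_2}R(X^i_t,\beta_t)\,dt+\frac\Delta2(T-t_2)1_{G^i}-2y_0\Big)\Big]-O(n^{-c}).$$
In Model D, the error in (5.5) consists of bounded terms and martingale increments after $t_1$. Its conditional expectation given $\mathcal F_{t_1}$ is therefore $O(\sqrt T)$. Choose $\varepsilon$ so that $\varepsilon\bar R<c_1$. By (3.4) and (5.5), the expectation above is then nonnegative for large $n$. Thus $T\epsilon_n=O(n^{-c})$.

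Finally, Lemma 3.2 and (3.6) show that the costs converge to $\rho^*+\frac\varepsilon2(\gamma(p)-\rho^*)$, which is larger than $\rho^*$. $\square$

## References

[1] D. Abreu. Extremal equilibria of oligopolistic supergames. *J. Econom. Theory* 39, 1986.

[2] D. G. Aronson. Bounds for the fundamental solution of a parabolic equation. *Bull. Amer. Math. Soc.* 73, 1967.

[3] E. Bayraktar, A. Budhiraja and A. Cohen. Rate control under heavy traffic with strategic servers. *Ann. Appl. Probab.* 29, 2019.

[4] A. Bensoussan. *Perturbation Methods in Optimal Control*. Wiley, 1988.

[5] P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions. *The Master Equation and the Convergence Problem in Mean Field Games*. Princeton University Press, 2019.

[6] P. Cardaliaguet and C. Rainer. An example of multiple mean field limits in ergodic differential games. *NoDEA* 27, 2020.

[7] M. Cirant, J. Jackson and D. F. Redaelli. A non-asymptotic approach to monotone stochastic differential games with many players. arXiv:2505.01526.

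[8] A. Cohen and A. Zitridis. Turnpike estimates and limiting behavior for $N$-player differential games under displacement monotonicity. arXiv:2611.31906.

[9] M. F. Djete. Large population games with interactions through controls and common noise: convergence results and equivalence between open-loop and closed-loop controls. arXiv:2108.02992.

[10] A. Figalli. Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients. *J. Funct. Anal.* 254, 2008.

[11] D. Fudenberg, D. Levine and W. Pesendorfer. When are nonanonymous players negligible? *J. Econom. Theory* 79, 1998.

[12] M. Huang, R. Malhamé and P. Caines. Large population stochastic dynamic games: closed-loop McKean–Vlasov systems and the Nash certainty equivalence principle. *Commun. Inf. Syst.* 6, 2006.

[13] D. Lacker. On the convergence of closed-loop Nash equilibria to the mean field game limit. *Ann. Appl. Probab.* 30, 2020.

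[14] D. Lacker and L. Le Flem. Closed-loop convergence for mean field games with common noise. *Ann. Appl. Probab.* 33, 2023.

[15] J.-M. Lasry and P.-L. Lions. Mean field games. *Jpn. J. Math.* 2, 2007.

[16] M. M. Pai, A. Roth and J. Ullman. An anti-folk theorem for large repeated games with imperfect monitoring. arXiv:1402.2801.

[17] R. Radner. Repeated principal-agent games with discounting. *Econometrica* 53, 1985.

[18] D. F. Redaelli. Long-time and large-population limits of displacement monotone linear-quadratic Nash systems. arXiv:2609.31091.

[19] Y. Sannikov. A continuous-time version of the principal-agent problem. *Rev. Econ. Stud.* 75, 2008.

[20] T. Sugaya and A. Wolitzky. Repeated games with many players. Working paper, 2021, revised 2026.

[21] S. van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. *Ann. Statist.* 23, 1995.
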